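\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{The minMax Guarantee in Fair Division: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bogomolnaia and Moulin showed that when $n$ agents with continuous utilities
share a non atomic manna, Kuhn's $n$-person Divide and Choose secures to each
of them her minMax utility, however the good and bad parts of the manna are
mixed. Each Divider cuts what is left into shares of equal value to her. That
she can do so is a theorem of Avvakumov and Karasev, proved by equivariant
topology.

We give an elementary proof of the whole result, existence of the cut
included. The topology is replaced by the binomial formula modulo a prime and
a telescoping sum, both applied to triangular matrices. Apart from basic facts
on compactness, the only result we use without proof is Hall's marriage
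theorem.
\end{abstract}

\section{Introduction and the punchline}

Several agents own together a divisible resource $\Omega$, the manna. Each may
enjoy some parts of it and dislike others, and her utility $u$ need not be
additive or monotone. What can a division rule promise her if she knows
nothing about the other $n-1$ agents?

Two levels come to mind. She gets her $Maxmin$ utility if she cuts the manna
in $n$ shares and an adversary selects hers. She gets her $minMax$ utility if
the adversary cuts and she selects. The main theorem of Bogomolnaia and Moulin
(\cite{BM}, Theorem 1) says that, if the manna is non atomic and utilities are
continuous, the second level can be promised to everybody at once. The rule
keeping this promise is Kuhn's extension of Divide and Choose (\cite{Kuh}),
written D\&C$_{n}$.

With two agents this is immediate. Ann slides a knife until she is indifferent
between its two sides, Bob takes the side he prefers, and each ends up with a
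favourite share of a partition. With more agents the Divider again offers an
\textit{equipartition}, one in which all shares have the same utility for her.
But when $u$ takes both signs it is not clear that there is one. This is the
difficult part of the theorem, and \cite{BM} obtains it from a separate paper
by Avvakumov and Karasev (\cite{AK}).

Our contribution is a short proof of this step. Allow the knife to stop at
finitely many points $0,1,\cdots,N$. For each utility level $t$, let the
matrix $X$ have a $1$ in position $(a,b)$ if the piece between $a$ and $b$ is
worth at least $t$, and a $0$ otherwise. For a prime $p$, form the product
\begin{equation*}
XDXD\cdots DX\qquad (p\text{ factors }X)
\end{equation*}
where $D$ is the matrix of first differences. As $t$ goes from very low to
very high, the entry $(0,N)$ of this product goes from $1$ to $0$. A
computation of a few lines (Lemma 1) shows that, modulo $p$, the entry can
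change only at a level $t$ where the manna splits into $p$ pieces each worth
about $t$. The computation can be repeated on its own output, once for each
prime factor of $n$ (Lemma 2). Refining the grid gives an exact equipartition
(Lemma 3).

Section 4 then proves both statements of the theorem, for all $n$ and on the
full domain of utilities. The other result of \cite{BM}, on Bid and Choose
rules for monotone utilities, does not depend on \cite{AK} and is not
discussed here.

\section{Related literature}

For a utility of constant sign, equipartitions exist by the
Knaster--Kuratowski--Mazurkiewicz (KKM) Lemma (\cite{KKM}; see Remark 1 in
\cite{BM}). Bhaskar, Sricharan and Vaish (\cite{BSV}) reach some classes of
utilities with both signs by Sperner's Lemma. For arbitrary continuous
utilities, the Envy-free divisions of Meunier and Zerbib (\cite{MZ}) settle
the case where $n$ is prime, and those of Avvakumov and Karasev (\cite{AK0})
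the case where it is a prime power.

The closest work is \cite{AK}, which has the simplest earlier proof we know
for all $n$. It builds a complex of labelled partitions of a segment with a
free action of the cyclic group of order $p$, and shows that this complex is a
pseudomanifold modulo $p$. Equivariant transversality and the homological
invariance of intersection numbers then yield a separation property, and
Tietze's extension theorem prepares the next prime.

We borrow the plan of that proof, which goes back to Akopyan, Avvakumov and
Karasev (\cite{AAK}): treat the utility level as a variable, count modulo $p$,
and take the prime factors of $n$ one at a time. Our sequences of matrices are
a finite counterpart of their ``nice multivalued functions''. What is new, as
far as we know, is the matrix formula in Lemma 1, which does the work of all
the topology just listed. Its ingredients $J$ and $D$ are the zeta and
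M\"{o}bius functions of a chain (Rota \cite{Ro}).

Recent papers on indivisible items prove discrete statements in the spirit of
our Lemma 2. Dupr\'{e} la Tour and Igarashi (\cite{DI}) round continuous
divisions, while Cookson, de Raaij, Dupr\'{e} la Tour and Shah (\cite{CRDS})
run the recursion over primes with the help of the separation result in
\cite{AAK}. Both go from topology to combinatorics, whereas we prove the
discrete statement first.

The rest of the argument is not new in substance. The reduction of the manna
to a segment and the analysis of the agents' strategies follow \cite{BM}. The
matching step originates in \cite{Kuh}, and Aigner-Horev and Segal-Halevi
(\cite{AS}) study it in depth under the name of envy-free matching. We derive
it from Hall's theorem by a standard argument, in place of the Gallai--Edmonds
decomposition used in \cite{BM}.

\section{Non atomic manna and its equipartitions}

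\subsection{Basic definitions}

The model is that of \cite{BM}. We write $|\cdot|$ for the Lebesgue measure on
$\mathbb{R}^{d}$ and fix a bounded measurable set $\Omega$ with $|\Omega|>0$.
Its measurable subsets, the empty one included, are the \textit{shares}. An
$m$\textit{-partition} of the share $S$ is a list of $m$ shares with union
$S$, any two of which meet in a null set. These partitions form the set
$\mathcal{P}_{m}(S)$.

The distance $\delta(S,T)$ between two shares is the measure of their
symmetric difference. The domain $\mathcal{D}(\Omega)$ consists of all bounded
real functions $u$ on shares that are continuous for $\delta$ and satisfy
$u(\varnothing)=0$.\medskip

\noindent\textbf{Definition 1 }\textit{Fix $u\in\mathcal{D}(\Omega)$. A
partition is an equipartition for $u$ if $u$ takes the same value on all its
shares. The two benchmark utilities are}
\begin{equation*}
minMax(u;n)=\inf_{\Pi}\max_{1\leq i\leq n}u(S_{i})\text{ ; }\quad
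Maxmin(u;n)=\sup_{\Pi}\min_{1\leq i\leq n}u(S_{i})
\end{equation*}
\textit{where $\Pi=(S_{i})_{i=1}^{n}$ runs over $\mathcal{P}_{n}(\Omega)$.}

\subsection{Equipartitions on a grid}

Fix an integer $N\geq1$. In this Subsection an \textit{interval} is a pair of
integers $(a,b)$ with $0\leq a\leq b\leq N$; it is empty if $a=b$. All
matrices are upper triangular with integer entries, and their rows and columns
are numbered $0,\cdots,N$. So a matrix has one entry for each interval, and
zeros elsewhere.

If $R$ is a set of intervals, $R^{k}$ is the set of intervals that can be cut
into $k$ members of $R$. That is, $(a,b)\in R^{k}$ if there are
$a=a_{0}\leq a_{1}\leq\cdots\leq a_{k}=b$ with every $(a_{i-1},a_{i})$ in $R$.
Clearly $(R^{k})^{\ell}=R^{k\ell}$. By the rule for multiplying matrices:
\begin{equation}
\text{if }k\text{ matrices vanish outside }R\text{, their product vanishes
outside }R^{k}  \label{prod}
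\end{equation}

Let $I$ be the identity, and $J$ the matrix equal to $1$ on every interval.
The inverse $D$ of $J$ has $1$ on the diagonal, $-1$ just above it, and $0$
elsewhere. Multiplying by $D$ leaves the diagonal of a matrix unchanged, and
for $a<b$
\begin{equation}
\begin{aligned}
(XD)(a,b)&=X(a,b)-X(a,b-1)\\
(DY)(a,b)&=Y(a,b)-Y(a+1,b)
\end{aligned}
\label{diff}
\end{equation}

\noindent\textbf{Definition 2 }\textit{Let $X,Y$ be matrices with entries in
$\{0,1\}$. The set $R$ covers $(X,Y)$ if there is $\lambda\in\{0,1\}$ such
that, for every interval $(a,b)$ outside $R$,}
\begin{equation}
\begin{array}{ll}
X(a,b-1)=X(a,b)=Y(a,b)=Y(a+1,b) & \text{if }a<b \\[3pt]
X(a,a)=Y(a,a)=\lambda & \text{if }a=b
\end{array}
\label{cov}
\end{equation}

By (\ref{diff}), these equalities say exactly that the three matrices
\begin{equation*}
XD-\lambda I,\qquad DY-\lambda I,\qquad X-Y
\end{equation*}
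vanish outside $R$.

Now fix a prime $p$. Because $DJ=JD=I$, the product $XDX\cdots DX$ with $p$
factors $X$ can be written in two ways:
\begin{equation}
\widehat{X}=(XD)^{p}J=J(DX)^{p}  \label{hat}
\end{equation}
We define the matrix $\Phi_{p}(X)$ by \textit{rounding} $\widehat{X}$: an
entry becomes $0$ if it is divisible by $p$, and $1$ otherwise. Note that
$\Phi_{p}(0)=0$ and $\Phi_{p}(J)=J$.

For instance, let $X$ be the indicator of the intervals of length at least
$k$. Then $XD$ indicates those of length exactly $k$, and $\Phi_{p}(X)$ those
of length at least $pk$.\medskip

\noindent\textbf{Lemma 1 }\textit{If $R$ covers $(X,Y)$, then $R^{p}$ covers
$(\Phi_{p}(X),\Phi_{p}(Y))$.}\medskip

\noindent\textbf{Proof.} Take $\lambda$ as in Definition 2 and set
$A=XD-\lambda I$, $B=DY-\lambda I$. The matrices $A$, $B$ and $AJ-JB=X-Y$
vanish outside $R$.

We write $\equiv$ for entrywise congruence modulo $p$. Since $\lambda I$
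commutes with $A$, $\lambda^{p}=\lambda$, and $p$ divides $\binom{p}{k}$ for
$0<k<p$, the binomial formula gives $(XD)^{p}\equiv A^{p}+\lambda I$. Likewise
$(DY)^{p}\equiv B^{p}+\lambda I$. So by (\ref{hat}) we have
$\widehat{X}\equiv A^{p}J+\lambda J$ and
$\widehat{Y}\equiv JB^{p}+\lambda J$, and therefore
\begin{gather*}
\widehat{X}D-\lambda I\equiv A^{p}\text{ ; }\qquad
D\widehat{Y}-\lambda I\equiv B^{p} \\
\widehat{X}-\widehat{Y}\equiv A^{p}J-JB^{p}
=\sum_{k=0}^{p-1}A^{k}(AJ-JB)B^{p-1-k}
\end{gather*}
where the last equality holds because the sum telescopes.

By (\ref{prod}), the matrices $A^{p}$, $B^{p}$ and each term of the sum vanish
outside $R^{p}$. Thus $\widehat{X}$ and $\widehat{Y}$ satisfy (\ref{cov})
modulo $p$ at every interval outside $R^{p}$. Rounding sends congruent
integers to the same number and leaves $\lambda$ unchanged, so $\Phi_{p}(X)$
and $\Phi_{p}(Y)$ satisfy (\ref{cov}) exactly at these intervals.
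$\blacksquare$\medskip

\noindent\textbf{Lemma 2 }\textit{Let $g$ be a real function on intervals with
$g(a,a)=0$ for all $a$, and let $\varepsilon\geq0$ be such that for all $a<b$}
\begin{equation*}
|g(a,b)-g(a,b-1)|\leq\varepsilon\text{ ; }\quad
|g(a,b)-g(a+1,b)|\leq\varepsilon
\end{equation*}
\textit{Then for every $n\geq1$ there are a number $t$ and integers
$0=a_{0}\leq a_{1}\leq\cdots\leq a_{n}=N$ such that
$|g(a_{i-1},a_{i})-t|\leq\varepsilon$ for $1\leq i\leq n$.}\medskip

\noindent\textbf{Proof.} List the values of $g$ as $t_{1}<\cdots<t_{r}$. Let
$X_{j}$ be the indicator matrix of the intervals where $g\geq t_{j}$, and set
$X_{r+1}=0$. Then $X_{1}=J$, and $X_{j+1}$ indicates the intervals where
$g>t_{j}$. Let $R_{j}$ be the set of intervals where
$|g-t_{j}|\leq\varepsilon$.

We check that $R_{j}$ covers $(X_{j},X_{j+1})$, with $\lambda=1$ if $t_{j}<0$
and $\lambda=0$ otherwise. Take $(a,b)$ outside $R_{j}$. If $a<b$, the numbers
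$g(a,b-1)$, $g(a,b)$ and $g(a+1,b)$ are all strictly above $t_{j}$ or all
strictly below it, which gives the first line of (\ref{cov}). If $a=b$, then
$g(a,a)=0\neq t_{j}$, which gives the second.

Write $n=p_{1}\cdots p_{s}$ as a product of primes, repetitions allowed. Apply
$\Phi_{p_{1}},\cdots,\Phi_{p_{s}}$ in turn to $X_{j}$ and call the result
$Z_{j}$. By Lemma 1, used $s$ times, $R_{j}^{n}$ covers $(Z_{j},Z_{j+1})$. In
particular $Z_{j}$ and $Z_{j+1}$ agree outside $R_{j}^{n}$. But $Z_{1}=J$ and
$Z_{r+1}=0$, so $Z_{j}(0,N)\neq Z_{j+1}(0,N)$ for some $j$. For this $j$ we
have $(0,N)\in R_{j}^{n}$, which is the claim with $t=t_{j}$.
$\blacksquare$\medskip

\textit{Remark 1. Primes are needed only because of the empty intervals. At a
negative level they lie above the threshold without being close to it, and
this is the case $\lambda=1$. The middle terms $\binom{p}{k}A^{k}$ of
$(A+I)^{p}$ then record cuts into fewer than $p$ pieces of the right value,
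and working modulo $p$ discards them.}

\subsection{Exact equipartitions}

Statement $i)$ below is the theorem of \cite{AK}, and statement $ii)$ is Lemma
1 of \cite{BM}.\medskip

\noindent\textbf{Lemma 3 }\textit{Fix $n\geq1$.}

\noindent$i)$ \textit{Let $f(x,y)$ be real valued and continuous for
$0\leq x\leq y\leq1$, with $f(x,x)=0$ for all $x$. There are
$0=x_{0}\leq x_{1}\leq\cdots\leq x_{n}=1$ such that the $n$ numbers
$f(x_{i-1},x_{i})$ are equal.}

\noindent$ii)$ \textit{For every $u\in\mathcal{D}(\Omega)$ and every share
$S$, the set $\mathcal{P}_{n}(S)$ contains an equipartition for $u$.}\medskip

\noindent\textbf{Proof. }\textit{Statement }$i)$. The function
$g(a,b)=f(\frac{a}{N},\frac{b}{N})$ meets the assumptions of Lemma 2 for some
$\varepsilon_{N}$, and by uniform continuity of $f$ we can take
$\varepsilon_{N}\rightarrow0$. So for each $N$ there is a vector
$0=x_{0}^{N}\leq\cdots\leq x_{n}^{N}=1$ such that any two of the numbers
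$f(x_{i-1}^{N},x_{i}^{N})$ differ by at most $2\varepsilon_{N}$. A subsequence
of these vectors converges in $[0,1]^{n+1}$, and by continuity its limit has
the required property.\smallskip

\noindent\textit{Statement }$ii)$. Choose $c$ such that
$\Omega\subseteq(-c,c)^{d}$, and for $0\leq x\leq y\leq1$ consider the slice
\begin{equation*}
S[x,y]=\{\omega\in S:(2x-1)c\leq\omega_{1}<(2y-1)c\}
\end{equation*}
We have $S[0,1]=S$, $S[x,x]=\varnothing$, and
\begin{equation*}
\delta(S[x,y],S[x^{\prime},y^{\prime}])\leq
(2c)^{d}(|x-x^{\prime}|+|y-y^{\prime}|)
\end{equation*}
Hence statement $i)$ applies to $f(x,y)=u(S[x,y])$, and the slices
$S[x_{i-1},x_{i}]$ form an equipartition of $S$. $\blacksquare$

\section{The Divide \& Choose$_{n}$ Guarantee}

Consider $m$ agents and a list of $m$ shares, where each agent \textit{likes}
some of the shares. A \textit{matching} gives to each agent in some subset a
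share she likes, and no entry of the list is given twice. It is
\textit{proper} if the agents left out like none of the shares given away.

For a set $Q$ of shares, $L(Q)$ is the set of agents who like at least one of
them, and $\#$ denotes cardinality. Hall's theorem (\cite{Ha}) says that some
matching gives away exactly the shares in $Q$, provided
$\#L(Q^{\prime})\geq\#Q^{\prime}$ for all $Q^{\prime}\subseteq Q$.\medskip

\noindent\textbf{Lemma 4 }\textit{Suppose agent $i^{\ast}$ likes all $m$
shares. Among the sets of agents served by a proper matching, one contains all
the others, and $i^{\ast}$ belongs to it.}\medskip

\noindent\textbf{Proof.} Let $Q$ be inclusion minimal among the non empty sets
of shares such that $\#L(Q)\leq\#Q$; the full list is one such set. By
minimality $\#L(Q^{\prime})>\#Q^{\prime}$ for every non empty
$Q^{\prime}\subsetneq Q$. We also have $\#L(Q)\geq\#Q$: if $\#Q=1$ this is
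because $i^{\ast}\in L(Q)$, and otherwise we apply the last inequality to $Q$
minus one share. By Hall's theorem $Q$ can be matched into $L(Q)$, hence onto
$L(Q)$. This matching is proper and serves $i^{\ast}$.

It remains to check that if $M_{1}$ and $M_{2}$ are served by proper
matchings, so is $M_{1}\cup M_{2}$. Use the first matching on $M_{1}$ and the
second on $M_{2}\setminus M_{1}$. No share is given twice, because agents
outside $M_{1}$ like no share of the first matching. And agents outside
$M_{1}\cup M_{2}$ like no share of either matching. $\blacksquare$\medskip

\noindent\textbf{Definition 3: }\textit{the D\&C$_{n}$ rule}
(\cite{Kuh}, \cite{BM}).

\noindent\textit{The agents are ordered once and for all. Each step starts
with $m$ agents and a share $S$; initially $m=n$ and $S=\Omega$. The first of
these agents, the Divider, announces an $m$-partition of $S$ and is deemed to
like all its shares. Each of the others names the shares she likes, and must
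name at least one. The largest set of agents in Lemma 4 is served, by any
proper matching, and leaves. The remaining agents, if any, start the next step
with the union of the unassigned shares.}\medskip

The Divider is always served, so the rule stops and delivers an $n$-partition
of $\Omega$. A strategy \textit{guarantees} the level $\gamma$ to an agent if
her share is worth at least $\gamma$ to her, whatever the others do and
whichever matchings are selected.\medskip

\noindent\textbf{Theorem 1 }(Bogomolnaia and Moulin \cite{BM})

\noindent\textit{Consider an agent with utility $u\in\mathcal{D}(\Omega)$ in
the D\&C$_{n}$ rule.}

\noindent$i)$ \textit{The following strategy is always available to her and
guarantees $minMax(u;n)$. As the Divider, she announces an equipartition for
$u$ of what is left. Otherwise, she names exactly the shares worth at least
$minMax(u;n)$, this level being computed for the original $\Omega$ and $n$.}

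\noindent$ii)$ \textit{If she is the first Divider, she guarantees
$Maxmin(u;n)$ by announcing a partition that achieves it.\footnote{As noted in
\cite{BM}, the supremum in Definition 1 need not be attained. In that case the
statement means that she can guarantee every level below $Maxmin(u;n)$. The
other claims of the Theorem need no such proviso.} If she is not, no strategy
guarantees her more than $minMax(u;n)$.}\medskip

\noindent\textbf{Proof. }\textit{Statement }$i)$. Put $\gamma=minMax(u;n)$, so
that every $n$-partition of $\Omega$ has a share worth at least $\gamma$. We
show by induction that, at the start of each step in which our agent is
present,
\begin{equation}
\text{each of the }n-m\text{ shares already assigned is worth less than }
\gamma  \label{inv}
\end{equation}
This is vacuous in the first step. Assume it holds in the current one. Any
$m$-partition of $S$, completed by the assigned shares, is an $n$-partition of
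$\Omega$. By (\ref{inv}) it follows that
\begin{equation}
\text{every }m\text{-partition of }S\text{ has a share worth at least }\gamma
\label{one}
\end{equation}

If our agent is not the Divider, (\ref{one}) shows that she has a share to
name. If she is, she has an equipartition by Lemma 3, and by (\ref{one}) all
its shares are worth at least $\gamma$. In both roles the shares she likes are
exactly those worth at least $\gamma$. So if she is served in this step she
gets at least $\gamma$. If she is not, she likes none of the shares given
away, because the matching is proper, and (\ref{inv}) holds in the next step.
\smallskip

\noindent\textit{Statement }$ii)$. The first Divider receives a share of the
partition $(S_{i})_{i=1}^{n}$ she announces. She therefore guarantees
$\min_{i}u(S_{i})$, and the first claim follows.

Now let our agent be someone else, and fix $\gamma^{\prime}>minMax(u;n)$. Some
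$n$-partition of $\Omega$ has all its shares worth less than $\gamma^{\prime}$
to her. Let the first Divider announce it, and let everybody but our agent
like all its shares. Whatever she names, there is a matching serving all $n$
agents, and such a matching is proper. So she is served in the first step and
gets less than $\gamma^{\prime}$. $\blacksquare$\medskip

When all agents follow the strategy in statement $i)$, the resulting partition
satisfies $u_{i}(S_{i})\geq minMax(u_{i};n)$ for every $i$. In the language of
\cite{BM}, $minMax$ is a Fair Guarantee on $\mathcal{D}(\Omega)$. Taking
identical utilities gives $minMax(u;n)\leq Maxmin(u;n)$.

\section{Concluding comments}

\paragraph{Equal shares versus acceptable shares}

If we care only about the level $\gamma$, and not about the strategy named in
Theorem 1, the Divider needs only a partition whose shares are all worth at
least $\gamma$. A variant of Remark 1 in \cite{BM} provides it. Recall the two
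forms of the KKM Lemma: $m$ closed sets covering a simplex with $m$ facets
have a common point if the $i$-th set misses the $i$-th facet for all $i$, and
also if it contains that facet for all $i$. In the simplex of cuts
$0=x_{0}\leq\cdots\leq x_{m}=1$, the closed sets
$\{x:u(S[x_{i-1},x_{i}])\geq\gamma\}$ form a cover by (\ref{one}). The $i$-th
one misses the facet $x_{i-1}=x_{i}$ if $\gamma>0$, and contains it if
$\gamma\leq0$, so they have a common point. This route rests on a fixed point
theorem and does not show that the strategy in Theorem 1 exists. Section 3
shows that it does, with no fixed point theorem.

\paragraph{A limit of the method}

The binomial formula enters Lemma 1 because one and the same utility evaluates
all the pieces, so that a single matrix is raised to the power $p$. This is
enough for D\&C$_{n}$, where each partition is cut by a single agent. The
argument says nothing about the question, recalled in \cite{BM}, of Envy-free
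division between agents with different utilities of both signs when $n$ is not
a prime power.

\end{document}
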